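\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[An elementary proof of a Liouville theorem]{An elementary proof of the Liouville theorem for the complex Monge-Amp\`ere equation on product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Liouville theorem of C.~Li, J.~Li and X.~Zhang for the complex Monge-Amp\`ere equation on $\C^m\times Y$, where $Y$ is a compact K\"ahler manifold with nonnegative Ricci curvature. The volume density of the fibres is subharmonic, and the Poincar\'e inequality on $Y$ forces it to be constant. Neither a mean value theorem nor the Calabi-Yau theorem is needed.
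\end{abstract}

\maketitle

\section{Introduction}

Many rigidity problems in geometric analysis come down to showing that a bounded subharmonic function is constant. Such functions need not be constant even on $\C^2$, so some further information is required. A standard source of information is a theorem of Peter Li:

\begin{theorem}[Lemma B of \cite{Li95}]\label{li}
On a complete Riemannian manifold with nonnegative Ricci curvature, the averages of a bounded subharmonic function over the balls $B_r(p)$ tend to its supremum as $r\to\infty$.
\end{theorem}

In this paper we use instead an elementary fact about products, which involves no curvature and follows from one integration by parts. Throughout, $(Y,\omega_{Y_0})$ is a compact connected K\"ahler manifold of dimension $n$, and $\mu$ is its volume measure, normalized so that $\mu(Y)=1$. We put
\[
M=\C^m\times Y,\qquad \omega_{\C^m}=\frac{\sqrt{-1}}2\sum_{i=1}^m dz^i\wedge d\bar z^i,\qquad \omega_0=\omega_{\C^m}+\omega_{Y_0}.
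\]

\begin{theorem}\label{rig}
Let $\omega$ be a K\"ahler form on $M$ with $C^{-1}\omega_0\le\omega\le C\omega_0$, and let $\rho\ge0$ be a bounded smooth $\omega$-subharmonic function. If $\int_Y\rho(z,\cdot)\,d\mu$ has the same value $c$ for all $z\in\C^m$, then $\rho\equiv c$.
\end{theorem}

We apply this to the complex Monge-Amp\`ere equation. The classical Liouville theorem for this equation is due to Riebesehl and Schulz.

\begin{theorem}[\cite{RS84}]\label{flat}
Let $\frac{\sqrt{-1}}2\sum h_{i\bar j}\,dz^i\wedge d\bar z^j$ be a K\"ahler form on $\C^m$. If the matrix $H=(h_{i\bar j})$ has constant determinant and $C^{-1}I\le H\le CI$ for some constant $C>0$, then $H$ is constant.
\end{theorem}

This follows quickly from Calabi's third order computation. On $\C^m\times Y$ the curvature of $Y$ obstructs that computation. Using a blow-down argument, regularity theory for weak solutions and heat kernel estimates, Hein proved the following.

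\begin{theorem}[Theorem A of \cite{H19}]\label{hein}
Suppose that $\omega_{Y_0}$ is Ricci-flat. Then every Ricci-flat K\"ahler form on $M$ which is uniformly equivalent to $\omega_0$ is, up to an automorphism of $M$, the sum of a constant K\"ahler form on $\C^m$ and a Ricci-flat K\"ahler form on $Y$.
\end{theorem}

C.~Li, J.~Li and X.~Zhang \cite{LLZ} found a simpler argument, which also covers nonnegative Ricci curvature. The purpose of this paper is to give an elementary proof of their theorem:

\begin{theorem}[Theorem 1.7 of \cite{LLZ}]\label{main}
Suppose that $\Ric(\omega_{Y_0})\ge0$. Let $\omega$ be a K\"ahler form on $M$ such that
\begin{itemize}
\item[1).] $C^{-1}\omega_0\le\omega\le C\omega_0$ for some constant $C>0$;
\item[2).] $\omega^{m+n}=\omega_0^{m+n}$.
\end{itemize}
Then there are a K\"ahler form $\omega_Y$ on $Y$ with $\Ric(\omega_Y)=\Ric(\omega_{Y_0})$, a constant Hermitian matrix $(u_{i\bar j})$, and $\omega_Y$-parallel $(0,1)$-forms $\eta^1,\dots,\eta^m$ on $Y$, such that
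\begin{equation}\label{form}
\omega=\frac{\sqrt{-1}}2\sum_{i,j=1}^m u_{i\bar j}\,dz^i\wedge d\bar z^j+\omega_Y
+\frac12\sum_{i=1}^m\bigl(dz^i\wedge\eta^i+d\bar z^i\wedge\overline{\eta^i}\bigr).
\end{equation}
In particular, $\omega$ is parallel with respect to $\omega_{\C^m}+\omega_Y$.
\end{theorem}

The statement in the September 2017 preprint of \cite{LLZ} reads ``nonpositive Ricci curvature''. This is a misprint: the surrounding text and the proof there assume $\Ric\ge0$, and the statement is false with the other sign (see the remark at the end of Section~\ref{s3}).

The proof in \cite{LLZ}, the simplest earlier one that we know of, obtains $\omega_Y$ from the Calabi-Yau theorem \cite{Y78}. It extends Theorem~\ref{li} to Hermitian matrix valued functions and to continuous functions of them, and applies the result to the Gram matrix of $dz^1,\dots,dz^m$ and its determinant. From that proof we borrow the observation that this determinant is the volume density of the fibres, and so has constant fibre averages. The use of the Bochner formula for the forms $dz^i$ in this problem goes back to \cite{H19}.

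Our point is that the determinant is itself subharmonic, being the squared norm of $dz^1\wedge\dots\wedge dz^m$. Theorem~\ref{rig} therefore shows at once that it is constant. The equation $d\omega=0$ then produces $\omega_Y$ and the $\eta^i$, and leaves a metric on $\C^m$ to which Calabi's computation applies. A reduction to $\C^m$ of this kind was made by Tosatti and Y.~Zhang \cite{TZ15}, assuming that all fibres carry the same Ricci-flat metric and that $\omega$ is $\p\bar\p$-cohomologous to the product metric.

Theorems~\ref{li} and~\ref{hein}, the matrix mean value formula and the Calabi-Yau theorem are not used below, and Theorems~\ref{rig} and~\ref{flat} are proved in full. Besides local identities of K\"ahler geometry and integration by parts, we need only the Poincar\'e inequality on $Y$, the maximum principle on a ball, and Liouville's theorem for bounded entire functions.

\section{A rigidity theorem for subharmonic functions with constant fibre averages}\label{s2}

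This section contains the proof of Theorem~\ref{rig}, followed, for completeness, by the classical proof of Theorem~\ref{flat}. The former is a standard weighted energy estimate, applied to a truncation of $\rho$. The spectral gap of the fibre, on which it rests, is also the guiding idea of the estimates in \cite{HT20}. We write $\Delta$ for the Laplace-Beltrami operator. For a K\"ahler form $\frac{\sqrt{-1}}2g_{a\bar b}\,dz^a\wedge d\bar z^b$ it equals $4g^{a\bar b}\p_a\p_{\bar b}$.

\medskip

{\bf A proof of Theorem \ref{rig}.}
Fix $t>c$ and let $w=\max(\rho-t,0)$. Since $\rho\ge0$, on every fibre we have $\mu\{w>0\}\le c/t<1$. The Cauchy-Schwarz inequality and the Poincar\'e inequality on $(Y,\omega_{Y_0})$ give
\[
\Bigl(1-\frac ct\Bigr)\int_Y w^2\,d\mu\le\int_Y w^2\,d\mu-\Bigl(\int_Y w\,d\mu\Bigr)^2\le C_Y\int_Y|d_Yw|^2\,d\mu .
\]
Multiply by $\chi^2$, where $\chi=\chi(z)$ is a compactly supported Lipschitz function, and integrate over $\C^m$. Since $\chi\,d_Yw=d_Y(\chi w)$ and $\omega$ is uniformly equivalent to $\omega_0$, there is a constant $K$, independent of $\chi$, such that
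\begin{equation}\label{poin}
\int_M\chi^2w^2\le K\int_M|d(\chi w)|^2 .
\end{equation}
Here and in the rest of this proof, norms and volumes are those of $\omega$. On the other hand, $\Delta\rho\ge0$ gives
\begin{equation}\label{cacc}
\int_M|d(\chi w)|^2-\int_M w^2|d\chi|^2=\int_M\langle d(\chi^2w),d\rho\rangle=-\int_M\chi^2w\,\Delta\rho\le0 .
\end{equation}
Take $\chi=\max(e^{-\delta|z|}-\varepsilon,0)$ with $\delta,\varepsilon>0$, so that $|d\chi|^2\le C\delta^2e^{-2\delta|z|}$. Combining \eqref{poin} with \eqref{cacc} and letting $\varepsilon\to0$, we get
\[
\int_M e^{-2\delta|z|}w^2\le KC\delta^2\int_M e^{-2\delta|z|}w^2 .
\]
The integral is finite because $w$ is bounded. Choosing $\delta$ with $KC\delta^2<1$ shows that $w=0$. As $t>c$ was arbitrary, $\rho\le c$. Every fibre average is $c$, so $\rho\equiv c$. \hfill$\Box$

\medskip

The next identity will be used twice. Let $G$ be a positive definite Hermitian matrix valued function whose determinant does not depend on the variable $z^i$. Expanding $\p_i\p_{\bar i}\log\det G=0$, with no sum over $i$, gives
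\begin{equation}\label{logdet}
\tr(G^{-1}\p_i\p_{\bar i}G)=|\p_iG|_G^2,\qquad\text{where }\ |B|_G^2=\tr(G^{-1}BG^{-1}B^*).
\end{equation}

\medskip

{\bf A proof of Theorem \ref{flat}.}
This is Calabi's argument \cite{Ca58,Y78}, in the tensorial form of \cite{PSS07}; compare \cite[Theorem 2.4]{HT20}. Norms and covariant derivatives refer to $H$, which is Ricci-flat. Regard $\Gamma_{ij}^k=h^{k\bar l}\p_ih_{j\bar l}$ as a tensor, the difference between the connection of $H$ and the Euclidean connection. Then $\nabla_{\bar q}\Gamma_{ij}^k=-R_{i\bar qj}{}^k$, and by the second Bianchi identity
\[
h^{p\bar q}\nabla_p\nabla_{\bar q}\Gamma^k_{ij}=-\nabla_i\bigl(h^{p\bar q}R_{p\bar qj}{}^k\bigr)=0 .
\]
The commutator $h^{p\bar q}[\nabla_p,\nabla_{\bar q}]$ acts through the Ricci tensor, so it vanishes as well. Hence the rough Laplacian of $\Gamma$ is zero, and $\Delta|\Gamma|^2=2|\nabla\Gamma|^2$. Moreover, the K\"ahler identity $\p_p\p_{\bar q}h_{i\bar i}=\p_i\p_{\bar i}h_{p\bar q}$ and \eqref{logdet} give
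\[
\Delta\tr H=4\sum_i|\p_iH|_H^2\ge C_1^{-1}|\Gamma|^2 .
\]
Here $C_1$, and $C_2$ below, are positive constants depending only on $C$ and $m$. On a Euclidean ball $B_r(z_0)$ let $\chi=1-|z-z_0|^2/r^2$. Then
\begin{align*}
\Delta(\chi^2|\Gamma|^2)&\ge2\chi^2|\nabla\Gamma|^2-8\chi|d\chi||\Gamma||\nabla\Gamma|+|\Gamma|^2\Delta(\chi^2)\\
&\ge\bigl(\Delta(\chi^2)-8|d\chi|^2\bigr)|\Gamma|^2\ge-C_2r^{-2}|\Gamma|^2 .
\end{align*}
Thus $\chi^2|\Gamma|^2+C_1C_2r^{-2}\tr H$ is subharmonic on the ball. Since $\chi=0$ on the boundary, the maximum principle gives $|\Gamma|^2(z_0)\le C_1C_2r^{-2}\sup\tr H$. Letting $r\to\infty$, we find that $\Gamma=0$, so $H$ is constant. \hfill$\Box$

\section{The Liouville theorem on product manifolds}\label{s3}

We now prove Theorem~\ref{main}. The curvature assumption enters only through the classical Bochner formula for holomorphic forms, which we recall first.

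\begin{lemma}[Bochner, see \cite{YB53}]\label{boch}
Let $s$ be a holomorphic $p$-form on a K\"ahler manifold. At any point, in a unitary coframe in which the Ricci tensor is diagonal with eigenvalues $r_a$,
\[
\frac12\Delta|s|^2=|\nabla s|^2+\sum_{a_1<\dots<a_p}(r_{a_1}+\dots+r_{a_p})\,|s_{a_1\dots a_p}|^2 .
\]
In particular, if $\Ric\ge0$ then $|s|^2$ is subharmonic, and if the manifold is also compact then $s$ is parallel.
\end{lemma}

{\bf A proof of Theorem \ref{main}.}
Let the indices $i,j,k$ refer to the standard coordinates on $\C^m$, the indices $\alpha,\beta$ to local holomorphic coordinates on $Y$, and $a,b$ to both. Write
\[
\omega=\frac{\sqrt{-1}}2\sum_{a,b}g_{a\bar b}\,dz^a\wedge d\bar z^b,\qquad
(g_{a\bar b})=\begin{pmatrix}U&E\\E^*&G\end{pmatrix},\qquad H=U-EG^{-1}E^* .
\]
The entries $g_{i\bar j}$ of $U$ are globally defined functions on $M$, and $G=(g_{\alpha\bar\beta})$ is the matrix of the fibre metric $\omega_z=\omega|_{\{z\}\times Y}$. By block elimination, $\det(g_{a\bar b})=\det H\det G$, and $H^{-1}$ is the upper left block of $(g_{a\bar b})^{-1}$. In particular, condition 1) gives $C^{-1}I\le H\le CI$.

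\medskip

\emph{Step 1. The fibre volume forms.}
By condition 2), the volume density of the fibres is
\begin{equation}\label{rho}
\rho:=\frac{\omega_z^n}{\omega_{Y_0}^n}=\frac{\det G}{\det(g_{a\bar b})}=\det H^{-1}=2^{-m}\,|dz^1\wedge\dots\wedge dz^m|_\omega^2 .
\end{equation}
It is positive and bounded. Condition 2) also gives $\Ric(\omega)=\Ric(\omega_0)\ge0$, so $\rho$ is $\omega$-subharmonic by Lemma~\ref{boch}. Since $\omega^n$ is closed, Stokes' theorem shows that $\int_Y\rho\,\omega_{Y_0}^n=\int_Y\omega_z^n$ does not depend on $z$. By Theorem~\ref{rig}, $\rho$ is a constant $c>0$.

\medskip

\emph{Step 2. The fibre metrics.}
As $\omega$ is K\"ahler,
\begin{equation}\label{swap}
\p_\alpha\p_{\bar\beta}\,g_{i\bar j}=\p_i\p_{\bar j}\,g_{\alpha\bar\beta}.
\end{equation}
By Step 1, $\det G$ does not depend on $z\in\C^m$. Hence \eqref{logdet} and \eqref{swap} give, for each $i$,
\[
\Delta_{\omega_z}g_{i\bar i}=4|\p_iG|_G^2
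\]
on the compact fibre $\{z\}\times Y$. Integrating against $\omega_z^n$, we get $\p_iG=0$, and so also $\p_{\bar i}G=0$. Thus all the $\omega_z$ are equal to a single K\"ahler form $\omega_Y$. Since $\omega_Y^n=c\,\omega_{Y_0}^n$, we have $\Ric(\omega_Y)=\Ric(\omega_{Y_0})\ge0$.

\medskip

\emph{Step 3. The mixed terms.}
The right side of \eqref{swap} now vanishes. So each $g_{i\bar j}$ is harmonic on every fibre, and therefore depends only on $z$. Using $d\omega=0$ again,
\[
\p_{\bar j}\,g_{i\bar\beta}=\p_{\bar\beta}\,g_{i\bar j}=0,\qquad
\p_\alpha g_{i\bar\beta}=\p_i\,g_{\alpha\bar\beta}=0 .
\]
By the first equation, $g_{i\bar\beta}(\cdot,y)$ is an entire function for each fixed $y\in Y$. It is bounded by condition 1), hence constant. Therefore
\[
\eta^i=\sqrt{-1}\sum_\beta g_{i\bar\beta}\,d\bar z^\beta
\]
is a $(0,1)$-form on $Y$ that does not depend on $z$. The second equation says that $\overline{\eta^i}$ is holomorphic. By Lemma~\ref{boch}, $\eta^i$ is $\omega_Y$-parallel.

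\medskip

\emph{Step 4. The base.}
The matrix $2EG^{-1}E^*$ is the Gram matrix of the parallel forms $\eta^i$, so it is constant. Hence $H$ differs from $U$ by a constant matrix. As $U$ depends only on $z$ and $\p_kg_{i\bar j}=\p_ig_{k\bar j}$, the matrix $H$ defines a K\"ahler metric on $\C^m$. We know that $C^{-1}I\le H\le CI$, and $\det H=1/c$ by \eqref{rho}. By Theorem~\ref{flat}, $H$ is constant, and so is $U$.

This proves \eqref{form} with $u_{i\bar j}=g_{i\bar j}$. Every term of \eqref{form} is parallel with respect to $\omega_{\C^m}+\omega_Y$, hence so is $\omega$. \hfill$\Box$

\medskip

{\bf Remark:} Theorem~\ref{main} fails if $\Ric\ge0$ is replaced by $\Ric\le0$. Let $m=1$, let $(Y,\omega_{Y_0})$ be a compact hyperbolic Riemann surface, and let $\theta\ne0$ be a holomorphic $1$-form on $Y$. The form
\[
\omega=\frac{\sqrt{-1}}2(dz+\theta)\wedge\overline{(dz+\theta)}+\omega_{Y_0}
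\]
is K\"ahler and satisfies $\omega^2=\omega_0^2$. It is invariant under translations in $z$, so it is uniformly equivalent to $\omega_0$. If it were parallel with respect to some $\omega_{\C}+\omega_Y$, then $\theta$ would be $\omega_Y$-parallel. This is impossible, because $\theta$ has a zero.

\end{document}
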